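\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,times,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\pr{\mathbb P}
\newcommand\Erw{\mathbb E}
\newcommand\Po{\mathrm{Po}}
\newcommand\Bin{\mathrm{Bin}}
\newcommand\core{\mathcal C_k}
\newcommand\cA{\mathcal A}
\newcommand\T{\mathbf T}
\newcommand\Lim{\mathbf L}
\newcommand\Side{\mathbf S}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\whp{w.h.p.}
\newcommand\df{\operatorname{def}}

\begin{document}

\title{Does the core notice the host graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan, Cooley, Kang and Skubch showed that a multi-type branching process governs the neighbourhoods of $G(n,d/n)$ when the vertices are marked by membership of the $k$-core. We prove that the same process governs random subgraphs of every regular graph of growing degree in which sets of logarithmic size are not too dense. This covers the hypercube, pseudo-random graphs and all regular graphs of degree at least $C\ln n$; the order $\ln n$ cannot be lowered in general. For fixed degree, girth $C\ln\ln n$ suffices for the analogous result. A second theorem needs neither regularity nor independence: if small linear sets are sparse, the local limit determines the marked neighbourhoods under a continuity condition that is best possible. Expansion, by contrast, is not sufficient.
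\end{abstract}

\maketitle

\section{Introduction}

\noindent{\em Throughout, $k\geq3$ is a fixed integer. For a graph $G$ we write $G_p$ for the random subgraph that keeps each edge independently with probability $p$, and $e_G(S)$ for the number of edges inside a vertex set $S$. Asymptotic statements concern sequences of graphs whose order $n$ tends to infinity, possibly along a subsequence. We suppress the index $n$, and `\whp' means with probability $1-o(1)$.}

\subsection{Background and motivation}
The $k$-core $\core(H)$ of a locally finite graph $H$ is the largest vertex set that induces minimum degree at least $k$. It is found by \emph{peeling}: if
\[
V_0(H)=V(H),\qquad V_{t+1}(H)=\{v\in V_t(H): v\text{ has at least $k$ neighbours in }V_t(H)\},
\]
then $\core(H)=\bigcap_tV_t(H)$. The other vertices form the \emph{mantle}. Pittel, Spencer and Wormald~\cite{PSW} found the threshold $d_k$ for the $k$-core of $G(n,d/n)$ and the order of the core. Coja-Oghlan, Cooley, Kang and Skubch~\cite{CCKS} then determined, for $d>d_k$, the limiting distribution of the neighbourhood of a random vertex with core and mantle marked.

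Their answer involves only a Galton--Watson tree, and the same tree is the local limit of many other graphs. An example is the random subgraph of any $D$-regular \emph{host} graph with $D\to\infty$ and edge probability $d/D$. Does the answer carry over?

A bounded number of peeling rounds depends only on bounded neighbourhoods, so the tree always gives an upper bound on the order of the core. The difficulty is the lower bound. After many rounds few vertices are being removed, but these few may start a cascade that eventually consumes everything. This really happens on some hosts. For $G(n,d/n)$ it is ruled out by using the symmetry of the model, which a host such as the hypercube does not have. In this paper we rule it out using only upper bounds on the number of edges inside small sets.

\subsection{Results}
Let $\partial^s[H,v]$ be the isomorphism class of the rooted graph induced on the vertices within distance $s$ of $v$. Let $\partial^s[H,v,\sigma_H]$ be the same with each vertex marked by the indicator $\sigma_H$ of $\core(H)$. Let $\Lim$ be a random connected locally finite graph with root $o$. A sequence of possibly random graphs $H$ \emph{converges locally} to $\Lim$ if, for all $s$ and $\tau$,
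\[
\frac1n\sum_{v\in V(H)}\one\{\partial^s[H,v]=\tau\}\to\pr[\partial^s[\Lim,o]=\tau]\qquad\text{in probability.}
\]
We say that $H$ \emph{converges with its core} to $\Lim$ if, for all $s$ and all marked $\tau$,
\[
\frac1n\sum_{v\in V(H)}\one\{\partial^s[H,v,\sigma_H]=\tau\}\to\pr[\partial^s[\Lim,o,\sigma_\Lim]=\tau]\qquad\text{in probability.}
\]

Let $\T(d)$ be the Galton--Watson tree with $\Po(d)$ offspring. Set
\begin{equation}\label{eqPoisson}
\phi(x)=\pr[\Po(dx)\geq k-1],\qquad d_k=\inf_{y>0}\frac{y}{\pr[\Po(y)\geq k-1]},
\end{equation}
and let $x^*$ be the largest fixed point of $\phi$ in $[0,1]$. The root lies in the core of $\T(d)$ with probability $\psi_k(d)=\pr[\Po(dx^*)\geq k]$.

For $d>d_k$ the marked tree has the following description \cite[Lemma~3.1 and Section~4]{CCKS}. First generate a tree with an upward bit at each vertex. The root has upward bit $1$ with probability $x^*$. Each vertex has $\Po(d(1-x^*))$ children with upward bit $0$ and, independently, $\Po(dx^*)$ children with upward bit $1$. The latter number is conditioned to be at least $k-1$ if the vertex has upward bit $1$, and at most $k-2$ otherwise. Next, the root gets downward bit $0$. A child gets downward bit $1$ iff the downward bit of its parent and the upward bits of its siblings sum to at least $k-1$. Finally, a vertex lies in the core iff its downward bit and the upward bits of its children sum to at least $k$. The mark and the two bits form the five-type branching process of~\cite{CCKS}.

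In our terminology, the main theorem of~\cite{CCKS} says that $G(n,d/n)$ converges with its core to $\T(d)$ for $d>d_k$. It is the case $G=K_n$ of the first assertion below.

\begin{theorem}\label{Thm_main}
For any $d>0$ with $d\neq d_k$ there is $\gamma=\gamma(d,k)>0$ with the following property. Let $G$ be a $D$-regular graph of order $n$, where $D\to\infty$, and assume that
\begin{equation}\label{eqSparse}
e_G(S)\leq(1+\gamma D)|S|\qquad\text{whenever }|S|\leq\gamma^{-1}\ln n.
\end{equation}
Let $Dp\to d$.
\begin{enumerate}
\item $G_p$ converges with its core to $\T(d)$. In particular, $|\core(G_p)|/n\to\psi_k(d)$ in probability.
\item For large $n$, every vertex $v$ and every $j\geq0$,
\[
\pr[v\in V_j(G_p)\setminus\core(G_p)]\leq\gamma^{-1}e^{-\gamma j}+n^{-2}.
\]
Moreover, with probability at least $1-n^{-2}$ the peeling stops within $\gamma^{-1}\ln n$ rounds.
\end{enumerate}
\end{theorem}

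The value $d_k$ has to be excluded already for $K_n$~\cite{JL2}. Condition \eqref{eqSparse} involves only sets of logarithmic size, and $G$ need not even be connected.

\begin{corollary}\label{Cor_hosts}
The conclusions of Theorem~\ref{Thm_main} hold for
\begin{enumerate}
\item the hypercube $\{0,1\}^D$;
\item every $D$-regular graph with $D\geq\gamma^{-2}\ln n$;
\item every $D$-regular graph with $D\to\infty$ whose second largest adjacency eigenvalue is at most $\gamma D$.
\end{enumerate}
\end{corollary}

Thus a linear $k$-core appears in the percolated hypercube at $p=d_k/D$. The proof also works for a fixed degree $D>k$. In this case \eqref{eqPoisson} is replaced by
\begin{equation}\label{eqBinomial}
\phi(x)=\pr[\Bin(D-1,px)\geq k-1],\qquad p_{k,D}=\inf_{0<y\leq1}\frac{y}{\pr[\Bin(D-1,y)\geq k-1]}<1,
\end{equation}
and $x^*$ again denotes the largest fixed point.

\begin{theorem}\label{Thm_girth}
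Fix $D>k$ and $p\in(0,1]\setminus\{p_{k,D}\}$. There is $\gamma=\gamma(D,k,p)>0$ such that for $D$-regular graphs $G$ of girth at least $\gamma^{-1}\ln\ln n$, the graph $G_p$ converges with its core to the cluster of the root in the $p$-percolated $D$-regular tree. In particular, $|\core(G_p)|/n\to\pr[\Bin(D,px^*)\geq k]$ in probability. Assertion (2) of Theorem~\ref{Thm_main} holds as well.
\end{theorem}

Our next result allows an arbitrary local limit, and the graphs may be deterministic. Call a sequence $G$ \emph{locally sparse} if for every $\delta>0$ there are arbitrarily small $\eps>0$ such that \whp\ every set of exactly $m=\lceil\eps n\rceil$ vertices spans at most $(1+\delta)m$ edges. For instance, any subgraph of $G(n,C/n)$ is locally sparse, however it is selected (Lemma~\ref{Lemma_spread}). For a rooted graph $\Lim$ we let $\Lim_p$ denote the cluster of the root after percolation.

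\begin{theorem}\label{Thm_sparse}
Assume that $G$ is locally sparse and converges locally to $\Lim$. Let $\theta(p)=\pr[o\in\core(\Lim_p)]$, and fix $p\in(0,1]$.
\begin{enumerate}
\item For any $\eps>0$, \whp\ $\theta(p-)-\eps\leq|\core(G_p)|/n\leq\theta(p)+\eps$.
\item If $\theta(p-)=\theta(p)$, then $G_p$ converges with its core to $\Lim_p$.
\item If $\theta(p-)<\theta(p)$, then some locally sparse sequence converges locally to $\Lim_p$, but not with its core.
\end{enumerate}
\end{theorem}

As $\theta$ is monotone, (2) applies to all but countably many $p$. Taking $p=1$ gives a second generalisation of the theorem of~\cite{CCKS}.

\begin{corollary}\label{Cor_det}
Let $d\neq d_k$. Every locally sparse sequence that converges locally to $\T(d)$ does so with its core. This includes any graph that an adversary obtains from $G(n,d/n)$ by adding and deleting $o(n)$ edges.
\end{corollary}

Finally, the sparsity assumptions cannot simply be dropped.

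\begin{proposition}\label{Prop_counter}
\begin{enumerate}
\item Let $k$ be large and $d=k+k^{2/3}$. Then $d>d_k$ and $\psi_k(d)>0.9$, but there are connected $D$-regular graphs $G$ with $D=\Theta(\ln n)$ such that $|\core(G_{d/D})|\leq0.1n$ \whp
\item For every $k\geq3$ there are two sequences $G,G'$ of bounded degree expanders that converge locally to the same random tree, such that for every $p>p_{k,2k-2}$ we have $\core(G_p)=\emptyset$, while $|\core(G'_p)|=\Omega(n)$ \whp
\end{enumerate}
\end{proposition}

\subsection{Related work}
The order of the $k$-core is known for random graphs with given degrees~\cite{JL,Molloy}, for percolation on such graphs~\cite{Janson}, and for inhomogeneous random graphs~\cite{Riordan}. The theorem of~\cite{CCKS} was extended to random hypergraphs by Skubch~\cite{Skubch}. It was refined by its authors to a generative model and a local limit theorem~\cite{Forge}; we obtain no such information on fluctuations. Cooley, Lee and Ravelomanana~\cite{CLR} proved that Warning Propagation, a message passing scheme that includes peeling, converges rapidly for general update rules. They assume a stable fixed point and a multi-type graph that is uniformly random given its type-degree sequence.

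For percolation on a prescribed host, the closest result is due to Bayraktar, Chakraborty and Zhang~\cite{BCZ}. They determined the order of the $k$-core for convergent sequences of dense graphs, which for regular hosts means $D=\Theta(n)$. To our knowledge, even the threshold for a linear $k$-core was not known for the hypercube, for general regular hosts with $D=o(n)$, or for regular graphs of large girth. The giant component is much better understood on such hosts, see for example~\cite{AKS,KLS}. In the opposite direction, Bukh, Krivelevich and Narayanan~\cite{BKN} constructed regular hosts on which a cascade destroys the expected core. A similar effect is known as threshold saturation in spatially coupled models~\cite{HMU}. Our counterexamples use this mechanism.

Dhara, Pandey and Schulman~\cite{DPS} showed, for general local deletion rules, that the local limit predicts the surviving set iff late deletions are negligible. This is condition (iii) of Lemma~\ref{Lemma_reduce} below, and they refer to a companion paper for its verification on inhomogeneous random graphs. Our contribution is to derive this condition for the $k$-core from edge counts. Borgs and Zhao~\cite{BZ} proved that the order of the $2$-core can be estimated by a local algorithm on percolated weak expanders, and they proposed the case $k\geq3$ as an open direction. Proposition~\ref{Prop_counter}(2) shows that this extension is false, and Theorem~\ref{Thm_sparse} supplies a hypothesis under which it holds.

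\subsection{Techniques and outline}
Section~\ref{Sec_prelim} reduces our task to showing that few vertices are peeled late.

In Section~\ref{Sec_regular} we attach to each late removal a \emph{witness}, a tree formed by the earlier removals that caused it. Leaves of a witness are improbable, and each step along an unbranched path costs a factor of about $\phi'(x^*)<1$. Hence large witnesses are exponentially unlikely. That a stable fixed point makes late changes subcritical is an idea used in~\cite{CLR,IKKM}. We also borrow from Aizenman and Lebowitz~\cite{AL} the observation that a large cascade contains cascades of all smaller scales. It confines the calculation to witnesses of logarithmic order, whose surroundings can be coupled with independent trees thanks to \eqref{eqSparse}.

In Section~\ref{Sec_sparse} there is no fixed point equation to work with. Instead we compare two edge probabilities, as Riordan~\cite{Riordan} does, but by means of an encoding argument. In a locally sparse graph the initial part of a cascade has a very short description. There are therefore so few possible cascades that a slight random thinning breaks all of them. Section~\ref{Sec_counter} contains the counterexamples.

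\section{Preliminaries}\label{Sec_prelim}

\subsection{Local weak convergence}
The following reduction is implicit in~\cite[Section~3]{CCKS} and appears in a general form in~\cite{DPS}. We include the proof.

\begin{lemma}\label{Lemma_reduce}
Suppose that $H$ converges locally to $\Lim$. Let $\theta_t=\pr[o\in V_t(\Lim)]$ and $\theta=\pr[o\in\core(\Lim)]$. Then $|V_t(H)|/n\to\theta_t$ in probability, $\theta_t\downarrow\theta$, and the following are equivalent.
\begin{enumerate}
\item[(i)] $H$ converges with its core to $\Lim$.
\item[(ii)] $|\core(H)|/n\to\theta$ in probability.
\item[(iii)] $\lim_{t\to\infty}\limsup_{n\to\infty}n^{-1}\Erw|V_t(H)\setminus\core(H)|=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Whether $v\in V_t(H)$ depends only on $\partial^t[H,v]$. This gives the first assertions and, as $\core(H)\subset V_t(H)$, the equivalence of (ii) and (iii). The case $s=0$ of (i) is (ii).

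Assume (iii), and mark the vertices by membership of $V_t$ instead of $\core$. The marked ball of radius $s$ is then a function of the unmarked ball of radius $s+t$, so its empirical distribution converges. In $\Lim$, the two markings agree within distance $s$ of $o$ with probability tending to $1$ as $t\to\infty$. In $H$, they agree within distance $s$ of $v$ unless $v$ is within distance $s$ of $B=V_t(H)\setminus\core(H)$. For any $\ell$ the number of such $v$ is at most
\begin{equation}\label{eqNear}
\ell|B|+|\{v:\text{more than $\ell$ vertices lie within distance $2s$ of }v\}|.
\end{equation}
Letting first $n$, then $t$ and finally $\ell$ tend to infinity proves (i).
\end{proof}

\begin{lemma}\label{Lemma_local}
\begin{enumerate}
\item If $G$ converges locally to $\Lim$ and $p$ is fixed, then $G_p$ converges locally to $\Lim_p$.
\item If $G$ is $D$-regular, $D\to\infty$ and $Dp\to d$, then $G_p$ converges locally to $\T(d)$.
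\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $G$, the law of $\partial^s[G_p,v]$ is a function of $\partial^s[G,v]$. These balls are independent for vertices at distance more than $2s$ in $G$. By local convergence only $o(n^2)$ pairs are closer \whp, so Chebyshev's inequality applies.

(2) Explore $G_p$ to depth $s$ from two distinct vertices. While at most $\ell$ vertices have been found, the number of new neighbours of the current vertex is binomial with between $D-\ell$ and $D$ trials. It is thus within $o(1)$ of $\Po(d)$ in total variation. The probability of a further edge among $\ell$ found vertices is at most $\ell^2p=o(1)$. Hence the two balls converge to independent copies of the depth-$s$ truncation of $\T(d)$, uniformly in the two vertices. Apply Chebyshev's inequality again.
\end{proof}

\subsection{The fixed point}
Let $x_0=1$ and $x_{j+1}=\phi(x_j)$. Since $\phi$ is continuous and increasing, $x_j\downarrow x^*$. The next lemma is standard; compare \cite[Lemma~2.3]{CCKS}.

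\begin{lemma}\label{Lemma_stable}
Let $\phi$ be given by \eqref{eqPoisson} with $d\neq d_k$, or by \eqref{eqBinomial} with $p\neq p_{k,D}$. Then $\phi'(x^*)<1$. Moreover, $x^*>0$ above the threshold and $x^*=0$ below it. The function $\psi_k$ is left-continuous at every $d\neq d_k$.
\end{lemma}
\begin{proof}
The derivative $\phi'$ is a constant multiple of $x^{k-2}e^{-dx}$ or of $x^{k-2}(1-px)^{D-k}$. So it is unimodal on $[0,1]$ and vanishes at $0$. Below the threshold $\phi(x)<x$ for all $x>0$, whence $x^*=0$.

Above the threshold there is $y\in(0,1)$ with $\phi(y)>y$, and so $x^*>y$. The mean value theorem gives $a<y<b<x^*$ with $\phi'(a)>1>\phi'(b)$. By unimodality, $\phi'(x^*)\leq\phi'(b)<1$. Consequently there are $x<x^*$ arbitrarily close to $x^*$ with $\phi(x)>x$. This inequality persists when $d$ is decreased slightly, which proves the left-continuity.
\end{proof}

\section{Regular hosts}\label{Sec_regular}

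\noindent
We prove Theorems~\ref{Thm_main} and~\ref{Thm_girth} together. Thus $G$ is $D$-regular and $H=G_p$. Either $D\to\infty$ and $Dp\to d\neq d_k$, or $D$ and $p\neq p_{k,D}$ are fixed and we put $d=Dp$. Let $\phi$ be the corresponding function from \eqref{eqPoisson} or \eqref{eqBinomial}. Constants may depend on $d$ and $k$, and in the second case on $D$. We assume that $n$ is large; in particular $Dp\leq\bar d:=d+1$.

Let $t\geq1$ be an integer. A \emph{witness} is a rooted tree $T\subset H$ whose vertex set $W$ satisfies
\begin{equation}\label{eqWitness}
W\subset V_t(H),\quad\text{and every non-root vertex of $T$ has at most $k-2$ neighbours in }V_t(H)\setminus W.
\end{equation}
The main step is the following estimate.

\begin{proposition}\label{Prop_witness}
There are constants $t,R\in\mathbb N$ and $\alpha,\gamma_0,C>0$ such that for large $n$ the following holds for all $s\geq1$. If
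\begin{equation}\label{eqSparse0}
e_G(S)\leq(1+\gamma_0D)|S|\qquad\text{whenever }|S|\leq Rs,
\end{equation}
then any given vertex is the root of a witness of order $s$ with probability at most $Ce^{-\alpha s}$.
\end{proposition}

\subsection{Late removals have witnesses}
We first explain the role of witnesses. The argument is deterministic.

\begin{lemma}\label{Lemma_scale}
Let $m\geq1$ be an integer, and suppose that $H$ has no witness whose order lies in $(m,2m]$. Then for all $j\geq0$, every $v\in V_{t+j}(H)\setminus\core(H)$ is the root of a witness whose order lies in $(j,m]$. In particular, $V_{t+m}(H)=\core(H)$.
\end{lemma}
\begin{proof}
Call the vertices of $V_t\setminus\core$ \emph{late}. For a late vertex $v$ define $r(v)>t$ by $v\in V_{r(v)-1}\setminus V_{r(v)}$. Let $W(v)$ be the set of vertices, including $v$, that can be reached from $v$ along a path of late vertices on which $r$ strictly decreases. If $r(v)\geq t+2$, then $v$ has a neighbour removed in round $r(v)-1$, for otherwise $v$ would have been removed earlier. Hence $|W(v)|\geq r(v)-t$.

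Let $J$ be any set of late neighbours $u$ of $v$ with $r(u)<r(v)$. We claim that
\[
W=\{v\}\cup\bigcup_{u\in J}W(u)
\]
is the vertex set of a witness rooted at $v$. Each $w\in W\setminus\{v\}$ has a neighbour in $W$ with a larger value of $r$. Choosing one as the parent of $w$ defines a spanning tree rooted at $v$. The vertex $w$ has at most $k-1$ neighbours in $V_{r(w)-1}$, and its parent is one of them. All its neighbours in $V_t\setminus V_{r(w)-1}$ belong to $W$. This proves \eqref{eqWitness}. Taking $J$ maximal shows that $W(v)$ itself carries a witness.

It remains to show that $|W(v)|\leq m$ for all late $v$. If not, take a counterexample $v$ with $r(v)$ minimal. Add the eligible neighbours of $v$ to $J$ one at a time. Each adds at most $m$ vertices to $W$, so at some point $m<|W|\leq2m$. This is a contradiction.
\end{proof}

\subsection{From the host to independent trees}
Fix a rooted tree $T\subset G$ with vertex set $W$ of size $s$, and condition on $T\subset H$. Let $R\geq2$.

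For $u\in W$ let $\Side_u$ be a random tree of depth at most $t+1$. Its root has $\Bin(D-\deg_T(u),p)$ children, and each vertex at depth $1,\ldots,t$ independently has $\Bin(D-1,p)$ children. We call $\Side_u$ \emph{small} if it has fewer than $R$ vertices. We call it \emph{faithful} if its vertices can be identified with distinct vertices of $G$ so that
\begin{itemize}
\item the root is $u$, and all other vertices lie outside $W$;
\item at each vertex of depth at most $t$, the edges of $H$ are exactly the edges of $\Side_u\cup T$.
\end{itemize}

\begin{lemma}\label{Lemma_couple}
Assume \eqref{eqSparse0} and let $N=\lfloor1+\gamma_0DRs\rfloor$. Then $H$ can be coupled with independent trees $(\Side_u)_{u\in W}$ so that the number $Z$ of trees that are small but not faithful is stochastically dominated by $2\,\Bin(3N,p)$.
\end{lemma}
\begin{proof}
We grow a tree $F\subset H$, starting from $F=T$, and generate the trees $\Side_u$ one after another, each in breadth-first order. To process a vertex $w$ of $\Side_u$ of depth at most $t$, go through the edges $wz$ of $G$. Omit the edges of $T$ if $w=u$, and the edge to the parent of $w$ otherwise. For each remaining edge perform one trial.
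\begin{itemize}
\item If $z\notin V(F)$, inspect whether $wz\in H$. If so, make $z$ a child of $w$ and add $z$ and $wz$ to $F$.
\item If $z\in V(F)$, toss a new \emph{dummy coin} with success probability $p$. On success, give $w$ a child that is not identified with a vertex of $G$.
\end{itemize}
As soon as a dummy coin succeeds or $\Side_u$ receives its $R$th vertex, we stop exploring $H$ for this $u$. We complete $\Side_u$ with auxiliary independent coins and move on to the next vertex of $W$.

An edge is inspected only from an endpoint in $F$ towards one outside $F$, and no vertex is processed twice. So no edge is inspected twice, and each trial succeeds with probability $p$ independently of the past. Hence the trees $\Side_u$ are independent and have the required laws. Note also that an inspected edge lies in $H$ iff it lies in $F$.

At the end $F$ is a tree on at most $Rs$ vertices. Let $E^*$ be the set of edges of $G$ inside $V(F)$ that are not in $F$. By \eqref{eqSparse0},
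\[
|E^*|=e_G(V(F))-|V(F)|+1\leq N.
\]
Each dummy coin was tossed for an edge of $E^*$, and at most one from each endpoint. Now inspect the edges of $E^*$ that have not been inspected yet. Together with the dummy coins, this makes at most $3N$ trials, each of which succeeds with probability $p$ given the past. Their number of successes is therefore dominated by $\Bin(3N,p)$.

Suppose that $\Side_u$ is small, that none of its dummy coins succeeded, and that no edge of $E^*\cap E(H)$ touches it. Then its exploration was completed. Every edge of $G$ at a vertex of $\Side_u$ of depth at most $t$ is thus in $F$, or was inspected and found absent, or is in $E^*$. So $\Side_u$ is faithful. The explored parts of different trees are vertex-disjoint, so each success affects at most two trees.
\end{proof}

Next we express \eqref{eqWitness} in terms of these trees. Every vertex of $\Side_u$ is \emph{$0$-robust}, and a vertex is \emph{$(j+1)$-robust} if it has at least $k-1$ children that are $j$-robust. By induction, $(j+1)$-robust vertices are $j$-robust. For $j\leq t$ let $X_j(u)$ be the number of $j$-robust children of the root. If $u$ has $c(u)$ children in $T$, let $\cA_u$ be the event that
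\[
\Side_u\text{ is not small},\qquad\text{or}\qquad X_{t-1}(u)\neq X_t(u),\qquad\text{or}\qquad k-1-c(u)\leq X_t(u)\leq k-2.
\]

\begin{lemma}\label{Lemma_events}
If $T$ is a witness, then $\cA_u$ occurs for all but at most $Z$ non-root vertices $u$ of $T$.
\end{lemma}
\begin{proof}
Let $u$ be a non-root vertex of $T$ with $\Side_u$ faithful. We claim that for $0\leq j\leq t$, a vertex $w$ of $\Side_u$ at depth between $1$ and $t+1-j$ whose parent lies in $V_j(H)$ satisfies
\[
w\in V_j(H)\iff w\text{ is $j$-robust}.
\]
This is trivial for $j=0$. Let $j\geq1$. If $w\in V_j(H)$, then at least $k-1$ children of $w$ lie in $V_{j-1}(H)$, and by induction they are $(j-1)$-robust. Conversely, if $w$ is $j$-robust, then $w\in V_{j-1}(H)$ by induction. Again by induction, its $(j-1)$-robust children lie in $V_{j-1}(H)$. Together with the parent, they provide $k$ neighbours in $V_{j-1}(H)$. This proves the claim.

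As $u\in V_t(H)$, it follows that $u$ has exactly $X_j(u)$ neighbours in $V_j(H)\setminus W$ for all $j\leq t$. So \eqref{eqWitness} gives $X_t(u)\leq k-2$. Moreover, $u$ has exactly $c(u)+1$ neighbours in $W$ and at least $k$ in $V_{t-1}(H)$. Hence $c(u)+1+X_{t-1}(u)\geq k$. These two inequalities imply $\cA_u$. Thus $\cA_u$ can fail only if $\Side_u$ is small but not faithful.
\end{proof}

\subsection{Counting witnesses}
We sum over the possible trees by means of the following bound.

\begin{lemma}\label{Lemma_count}
Let $v\in V(G)$, $z>0$ and $a_0,a_1,\ldots\geq0$. Then, summing over the subtrees $T\subset G$ of order $s$ rooted at $v$,
\[
\sum_Tp^{s-1}\prod_{u\in V(T)\setminus\{v\}}a_{c(u)}\leq e^{\bar dz}\left(\sum_{c=0}^{D-1}\binom{D-1}{c}p^ca_cz^{c-1}\right)^{s-1}.
\]
\end{lemma}
\begin{proof}
Fix an ordering of $V(G)$. List the vertices of $T$ in the resulting breadth-first order, and let $c_1,\ldots,c_s$ be their numbers of children. At most $\binom D{c_1}\prod_{i\geq2}\binom{D-1}{c_i}$ trees give rise to the same sequence. Since $\sum_ic_i=s-1$, we have $p^{s-1}=z^{1-s}\prod_i(pz)^{c_i}$. Now sum over all sequences, ignoring the constraint on $\sum_ic_i$. The root contributes $(1+pz)^D\leq e^{\bar dz}$.
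\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_witness}]
We begin by choosing the constants. Let
\[
\alpha=\frac{1-\phi'(x^*)}{5},\qquad z=\frac{\alpha e^{-\bar d}}{2}.
\]
By Lemma~\ref{Lemma_stable}, $0<\alpha\leq1/5$. Choose $\eta\in(0,1)$, then $\delta>0$ and $y>1$, such that
\[
2\eta/z+2\bar d\eta\leq\alpha,\qquad\eta^{-\delta}=e^{\alpha},\qquad y^{\delta/2}=e^{\bar d+2}.
\]
As $x_j\to x^*$, there is $t\geq1$ with $\phi'(x_t)<1-4\alpha$ and $\bar d(x_{t-1}-x_t)<\eta/2$. Finally, choose an integer $R\geq2\eta^{-1}\sum_{i=0}^{t+1}\bar d^{\,i}$ and set $\gamma_0=(3y\bar dR)^{-1}$.

Let $\phi_n(x)=\pr[\Bin(D-1,px)\geq k-1]$, so that
\[
\phi_n'(x)=(D-1)p\,\pr[\Bin(D-2,px)=k-2].
\]
For $j\leq t$, a child of the root of $\Side_u$ is $j$-robust with probability $x_{n,j}$, where $x_{n,0}=1$ and $x_{n,j+1}=\phi_n(x_{n,j})$. We have $\phi_n\to\phi$ and $\phi_n'\to\phi'$ uniformly on $[0,1]$. So for large $n$,
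\begin{equation}\label{eqChoice}
\phi_n'(x_{n,t})\leq1-4\alpha,\qquad\bar d(x_{n,t-1}-x_{n,t})\leq\eta/2.
\end{equation}

For a non-root vertex $u$, the probability of $\cA_u$ depends only on $c=c(u)$; call it $\pi_c$. By Markov's inequality and the choice of $R$, the tree $\Side_u$ fails to be small with probability at most $\eta/2$. By \eqref{eqChoice}, the event $X_{t-1}(u)\neq X_t(u)$ also has probability at most $\eta/2$. The third alternative in $\cA_u$ is impossible if $c=0$. If $c=1$, it says that the $\Bin(D-2,px_{n,t})$ variable $X_t(u)$ equals $k-2$. Therefore
\[
\pi_0\leq\eta,\qquad(D-1)p\,\pi_1\leq\bar d\eta+1-4\alpha.
\]
Using $\pi_c+\eta\leq2$ for $c\geq2$, we obtain
\begin{equation}\label{eqContract}
\sum_{c=0}^{D-1}\binom{D-1}cp^c(\pi_c+\eta)z^{c-1}\leq\frac{2\eta}z+(1-4\alpha+2\bar d\eta)+2ze^{\bar d}\leq1-2\alpha.
\end{equation}

Now fix a tree $T\subset G$ of order $s$ rooted at $v$, and condition on $T\subset H$. Let $Y$ be the number of non-root vertices $u$ for which $\cA_u$ fails. By Lemma~\ref{Lemma_events}, $T$ can be a witness only if $Y\leq\delta s$ or $Z>\delta s$. The events $\cA_u$ are independent, so
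\[
\pr[Y\leq\delta s]\leq\eta^{-\delta s}\,\Erw[\eta^Y]\leq e^{\alpha s}\prod_{u\neq v}(\pi_{c(u)}+\eta).
\]
Further, $3Npy\leq3y+s$ by the choice of $\gamma_0$. Hence Lemma~\ref{Lemma_couple} gives
\[
\pr[Z>\delta s]\leq y^{-\delta s/2}e^{3Npy}\leq e^{3y}e^{-(\bar d+1)s}.
\]

Multiply these bounds by $\pr[T\subset H]=p^{s-1}$ and sum over $T$. For the first we use Lemma~\ref{Lemma_count} with \eqref{eqContract}. For the second we use Lemma~\ref{Lemma_count} with $z$ and all $a_c$ equal to $1$, which gives $\sum_Tp^{s-1}\leq e^{\bar ds}$. Thus the expected number of witnesses of order $s$ rooted at $v$ is at most
\[
e^{\alpha s}e^{\bar d}(1-2\alpha)^{s-1}+e^{3y}e^{-s}\leq\big(e^{\bar d+1}+e^{3y}\big)e^{-\alpha s}.\qedhere
\]
\end{proof}

\subsection{Assembling the pieces}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Take the constants from Proposition~\ref{Prop_witness} and let $m=\lceil4\alpha^{-1}\ln n\rceil$. If $\gamma$ is small enough, then \eqref{eqSparse} implies \eqref{eqSparse0} for all $s\leq2m$. So the probability that $H$ has a witness whose order lies in $(m,2m]$ is at most
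\[
n\sum_{s>m}Ce^{-\alpha s}=O(n^{-3}).
\]
Lemma~\ref{Lemma_scale} now shows that $V_{t+m}(H)=\core(H)$ with probability at least $1-n^{-2}$. It also shows that
\[
\pr[v\in V_{t+j}(H)\setminus\core(H)]\leq\sum_{s>j}Ce^{-\alpha s}+n^{-2}\qquad(j\geq0).
\]
After decreasing $\gamma$, this is (2). In turn, (2) implies condition (iii) of Lemma~\ref{Lemma_reduce}. So (1) follows from Lemma~\ref{Lemma_local}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_hosts}]
Let $|S|\leq\gamma^{-1}\ln n$. In the hypercube, the edge-isoperimetric inequality gives $e_G(S)\leq\frac12|S|\log_2|S|=O(|S|\ln D)$. In case (2), $e_G(S)\leq|S|^2\leq\gamma D|S|$. In case (3), decomposing the indicator vector of $S$ into eigenvectors gives $2e_G(S)\leq(D|S|/n+\gamma D)|S|$. Thus \eqref{eqSparse} holds for large $n$ in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_girth}]
The proof of Theorem~\ref{Thm_main}(2) applies verbatim. It yields $\gamma>0$ such that \eqref{eqSparse} implies assertion (2). By the Moore bound of Alon, Hoory and Linial~\cite{AHL}, a graph of average degree $a\geq2$ and girth at least $g$ has at least $(a-1)^{\lfloor(g-1)/2\rfloor}$ vertices. So a set with $e_G(S)>(1+\gamma D)|S|$ has size at least $(1+2\gamma D)^{\lfloor(g-1)/2\rfloor}$. This exceeds $\gamma^{-1}\ln n$ if $g\geq C'\ln\ln n$ for a large constant $C'$. Hence such graphs satisfy \eqref{eqSparse}, and we replace $\gamma$ by $\min\{\gamma,1/C'\}$.

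As the girth diverges, $G$ converges locally to the $D$-regular tree. Lemmas~\ref{Lemma_local}(1) and~\ref{Lemma_reduce} therefore give convergence with the core. The root of the percolated tree survives $j$ rounds iff it has at least $k$ children that are $(j-1)$-robust. This has probability $\pr[\Bin(D,px_{j-1})\geq k]$, which tends to $\pr[\Bin(D,px^*)\geq k]$.
\end{proof}

\section{Locally sparse graphs}\label{Sec_sparse}

\noindent
The aim of this section is to show that a bounded number of peeling rounds in a slightly thinned graph removes almost the entire mantle of the original graph. No local limit is needed for this.

\begin{proposition}\label{Prop_thin}
Let $H$ be locally sparse, $0<q<1$ and $\eps_0>0$. Then there is $t$ such that $|V_t(H_q)\setminus\core(H)|\leq\eps_0n$ \whp
\end{proposition}

\subsection{Encoding a cascade}
For $v\in A\subset V(H)$ let $\df_A(v)=\max\{0,k-\deg_{H_q[A]}(v)\}$, and let $\df(A)=\sum_{v\in A}\df_A(v)$. Thus $\df(A)$ measures how far $A$ is from inducing minimum degree $k$ in $H_q$.

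\begin{lemma}\label{Lemma_code}
Let $m\geq1$ and $a,b\geq0$ be integers. Let $H$ be a fixed graph of order $n$ in which any $m$ vertices span at most $m+a$ edges. The probability that some set $A$ satisfies $\df(A)\leq b$ and $|A\setminus\core(H)|\geq m$ is at most
\[
n(a+b+1)\,\frac{q^{(m-b)/2}}{(1-\sqrt q)^{a+b+1}}\sum_{i\leq b}\binom ni.
\]
\end{lemma}
\begin{proof}
Before choosing $H_q$, list the mantle of $H$ as $v_1,v_2,\ldots$ in an order in which it can be peeled. Then each $v_h$ has at most $k-1$ edges to $\core(H)\cup\{v_{h+1},v_{h+2},\ldots\}$. Direct these \emph{out-edges} away from $v_h$, and fix an order on them.

Suppose that $A$ is as in the statement. Choose $j$ such that $U=A\cap\{v_1,\ldots,v_j\}$ has exactly $m$ elements. Call an out-edge of a vertex of $U$ \emph{used} if it belongs to $H_q$ and its head lies in $A$, and \emph{lost} otherwise. For $v\in U$ let $\ell(v)$ be the number of lost out-edges of $v$, and let $i(v)$ be the number of used edges with head $v$. All vertices of $A$ that precede $v$ lie in $U$. Hence $\deg_{H_q[A]}(v)\leq i(v)+k-1-\ell(v)$, and so
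\begin{equation}\label{eqKey}
i(v)\geq1+\ell(v)-\df_A(v).
\end{equation}
Summing over $U$ yields
\[
m+a\geq e_H(U)\geq\sum_{v\in U}i(v)\geq m+\sum_{v\in U}\ell(v)-b.
\]
Thus at most $a+b$ edges are lost, and at least $m-b$ edges are used. Moreover, \eqref{eqKey} shows that the set $I=\{v\in U:i(v)=0\}$ has at most $b$ elements.

Go through the vertices of $U$ and their out-edges in order, writing $1$ for a used edge and $0$ for a lost one. Let $\omega$ be the resulting word. The triple $(j,I,\omega)$ determines the set of used edges without reference to $H_q$. Indeed, scan $v_1,\ldots,v_j$. A vertex belongs to $U$ iff it lies in $I$ or is the head of an edge already found to be used. Whenever it does, the next letters of $\omega$ tell us which of its out-edges are used.

Consequently, a given triple whose word has $r$ ones can arise only if $r$ specific edges belong to $H_q$. This has probability $q^r$. There are at most $n\sum_{i\leq b}\binom ni$ choices for $(j,I)$. The words with exactly $\ell\leq a+b$ zeros contribute at most
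\[
\sum_{r\geq m-b}\binom{r+\ell}{\ell}q^r\leq q^{(m-b)/2}\sum_{r\geq0}\binom{r+\ell}{\ell}q^{r/2}=\frac{q^{(m-b)/2}}{(1-\sqrt q)^{\ell+1}}.
\]
The union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_thin}]
Choose $\delta\in(0,1/2)$ such that $\lambda=q^{1/4}(1-\sqrt q)^{-2\delta}<1$. Take $\eps<\eps_0$ from the definition of local sparsity, and put $m=\lceil\eps n\rceil$ and $a=\lfloor\delta m\rfloor$. Condition on a graph $H$ in which any $m$ vertices span at most $m+a$ edges. Choose the constant $t$ so large that $b=\lfloor kn/t\rfloor$ satisfies
\[
b\leq\delta m,\qquad\sum_{i\leq b}\binom ni\leq\lambda^{-m/2}.
\]
The bound in Lemma~\ref{Lemma_code} is then $O(n^2\lambda^{m/2})=o(1)$.

By the pigeonhole principle, $|V_j(H_q)\setminus V_{j+1}(H_q)|\leq n/t$ for some $j<t$. The set $A=V_j(H_q)$ contains $V_t(H_q)$ and satisfies $\df(A)\leq b$. So \whp\ $|V_t(H_q)\setminus\core(H)|<m$.
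\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{Thm_sparse}]
The upper bound in (1) follows from Lemmas~\ref{Lemma_local}(1) and~\ref{Lemma_reduce}. For the lower bound, choose $q<1$ with $\theta(pq)\geq\theta(p-)-\eps/3$. The graph $H=G_p$ is locally sparse, and $H_q$ is distributed as $G_{pq}$. By the same two lemmas, for every fixed $t$ we have $|V_t(H_q)|\geq(\theta(pq)-\eps/3)n$ \whp\ Proposition~\ref{Prop_thin} with $\eps_0=\eps/3$ now gives $|\core(H)|\geq(\theta(p-)-\eps)n$ \whp

Assertion (2) follows from (1) and Lemma~\ref{Lemma_reduce}.

For (3), fix $p'<p$. Then $G_{p'}$ converges locally to $\Lim_{p'}$, and \whp\ its core has at most $(\theta(p-)+o(1))n$ vertices. Further, $\partial^s[\Lim_{p'},o]$ converges in distribution to $\partial^s[\Lim_p,o]$ as $p'\uparrow p$. Hence, if $p'=p'(n)\uparrow p$ sufficiently slowly, the locally sparse sequence $G_{p'}$ converges locally to $\Lim_p$, and the bound on its core still holds. So it violates condition (ii) of Lemma~\ref{Lemma_reduce}.
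\end{proof}

The following familiar first moment bound provides many locally sparse sequences.

\begin{lemma}\label{Lemma_spread}
Suppose that $\pr[F\subset E(G)]\leq(C/n)^{|F|}$ for a constant $C$ and every set $F$ of vertex pairs. Then any graph obtained from $G$ by deleting arbitrary edges and adding $o(n)$ edges is locally sparse.
\end{lemma}
\begin{proof}
Let $m=\lceil\eps n\rceil$ and $r=\lceil(1+\delta)m\rceil$. For small $\eps$, the probability that some $m$ vertices span at least $r$ edges of $G$ is at most
\[
\binom nm\binom{\binom m2}{r}\Big(\frac Cn\Big)^r\leq\Big(\frac{en}m\Big)^m\Big(\frac{eCm}{n}\Big)^{r}\leq\Big(e(eC)^{1+\delta}(m/n)^\delta\Big)^m=o(1).
\]
Adding $o(n)$ edges at most replaces $\delta$ by $2\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_det}]
The percolated tree $\T(d)_p$ is distributed as $\T(pd)$, so $\theta(p)=\psi_k(pd)$. By Lemma~\ref{Lemma_stable} we have $\theta(1-)=\theta(1)$, and Theorem~\ref{Thm_sparse}(2) applies with $p=1$. Changing $o(n)$ edges of $G(n,d/n)$ preserves local sparsity by Lemma~\ref{Lemma_spread}. It preserves the local limit by the bound \eqref{eqNear}, applied to the set $B$ of endpoints of the changed edges.
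\end{proof}

\section{Cascades that cross the host}\label{Sec_counter}

\noindent
Both examples consist of many layers through which the peeling travels, in the spirit of~\cite{BKN,HMU}.

\begin{proof}[Proof of Proposition~\ref{Prop_counter}(1)]
Let $x=1-k^{-1/3}/2$. For large $k$ we have $dx\geq k+k^{2/3}/3$, and the Chernoff bound gives
\[
\pr[\Po(dx)<k]\leq\exp(-\Omega(k^{1/3}))<1-x.
\]
Hence $\phi(x)>x$. It follows that $d>d_k$, $x^*>x$ and $\psi_k(d)>x>0.9$.

Fix such a large $k$ and let $N\to\infty$. Let $M=2\lceil e^{kN/400}\rceil$. Take disjoint layers $B_i$, $i\in\mathbb Z/M\mathbb Z$, of size $N$, and join consecutive layers completely. The resulting graph $G$ is connected and regular of degree $D=2N=\Theta(\ln n)$. Let $H=G_{d/D}$.

Call $B_i$ \emph{permeable} if for every $S\subset B_{i-1}$ with $|S|\leq N/10$, at most $N/10$ vertices of $B_i$ have at least $k$ neighbours in $S\cup B_{i+1}$ in $H$. For fixed $S$, these numbers of neighbours are independent binomial variables with mean at most $0.55d\leq0.6k$. Each is at least $k$ with probability at most $(0.6e^{0.4})^k\leq e^{-k/10}$. So a layer fails to be permeable with probability at most $4^Ne^{-kN/100}\leq e^{-kN/200}$. Hence \whp\ all layers are permeable.

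Call $B_i$ \emph{weak} if all its vertices have degree less than $k$ in $H$. By Stirling's formula,
\[
\lim_{N\to\infty}\pr[\Bin(D,d/D)=k-1]=\pr[\Po(d)=k-1]=\exp(-O(k^{1/3}))>e^{-k/800}.
\]
The degrees of the vertices in the even layers are mutually independent. So these $M/2$ layers are weak independently, each with probability at least $e^{-kN/800}$. Hence \whp\ some layer is weak.

A weak layer contains no vertex of the core. Starting from it and going round the cycle, permeability shows inductively that $|\core(H)\cap B_i|\leq N/10$ for every $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_counter}(2)]
Let $M\to\infty$ through the even integers. Arrange $M$ layers of size $k-1$ along a path and join consecutive layers completely. Let $L$ be a finite cover of this graph with girth at least $M$; one exists because free groups are residually finite. The order $\ell$ of $L$ is even. All but a $2/M$ fraction of its vertices have degree $2k-2$, so $L$ converges locally to the $(2k-2)$-regular tree. Yet $\core(L)=\emptyset$, because $L$ can be peeled one layer after another.

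Let $L'$ be a $(2k-2)$-regular graph of girth $\Omega(\ln\ell)$ on the same vertex set; such graphs exist for all large even orders~\cite{ES}. Let $X$ be a uniformly random cubic graph on these vertices, which is an expander \whp~\cite{Bollobas}. Subdivide each edge of $X$ once, and add the result to $L$ and to $L'$ to obtain $G$ and $G'$. Both graphs have bounded degree. Both are expanders \whp, since they contain the subdivided expander as a spanning subgraph.

Any $j=O(1)$ given pairs are edges of $X$ with probability $O(\ell^{-j})$. There are $O(\ell^j)$ potential cycles of any fixed length that use $j\geq1$ edges of $X$. So the expected number of cycles of any fixed length in $G$ and $G'$ is bounded. We may therefore fix $X$ so that both sequences are expanders and converge locally to the same tree. In this tree each original vertex has $2k-2$ original neighbours and three subdividing neighbours.

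The subdividing vertices have degree $2<k$. Hence $\core(G_p)=\core(L_p)=\emptyset$ and $\core(G'_p)=\core(L'_p)$. For $p>p_{k,2k-2}$, the latter has linear order \whp\ by Theorem~\ref{Thm_girth} and Lemma~\ref{Lemma_stable}.
\end{proof}

\end{document}
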